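\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\Prpd}{\mathrm{Prpd}}
\newcommand{\Csp}{\mathrm{Csp}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}

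\begin{document}

\title{On the tensor product of $\infty$-properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu and Hackney proposed that the Boardman--Vogt tensor product should extend to a closed symmetric monoidal structure on $\infty$-properads. We prove that no such extension exists on all $\infty$-properads, and we construct it on those in which every operation has at least one input and at least one output. The construction uses a version for graphs of the percolation schemes of Moerdijk and Weiss, which also computes the tensor product of free properads.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about interchange between operations with several inputs and several outputs. For operads, interchange is encoded by the Boardman--Vogt tensor product \cite{BV}, and this product has a homotopy invariant version which makes $\infty$-operads into a closed symmetric monoidal $\infty$-category \cite{HA,BS2}. Our goal is to decide whether the same is true for $\infty$-properads.

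A properad has operations with any number of inputs and outputs, and these can be composed along connected directed acyclic graphs. Hackney, Robertson and Yau \cite{HRY} introduced $\infty$-properads, and also described a tensor product of strict properads. Chu and Hackney \cite{CH} developed the theory of complete Segal $\infty$-properads. Among the further directions in their introduction, they propose a tensor product of $\infty$-properads generalizing the strict one and that of $\infty$-operads. They expect it to give a closed symmetric monoidal structure, for enrichment in any Cartesian $\infty$-category.

We show that this expectation fails, already for enrichment in spaces. There is no monoidal structure on $\infty$-properads which extends the Boardman--Vogt tensor product and preserves colimits in each variable (Theorem \ref{thm:nogo} below). The same holds for strict properads. In particular, the strict tensor product of \cite[\S4.2]{HRY} cannot have both properties in all arities.

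The obstruction comes from operations with no inputs or no outputs. Call an $\infty$-properad \emph{positive} if it has no such operations. Our main result is that positive $\infty$-properads do form a closed symmetric monoidal $\infty$-category, in which the algebras for $\cP\otimes\cQ$ are the $\cP$-algebras in $\cQ$-algebras (Theorem \ref{thm:closed}). This tensor product extends that of $\infty$-operads without constants, and it is the derived functor of the strict tensor product (Theorem \ref{thm:strict}). It is obtained by restricting the tensor product of symmetric monoidal $\infty$-categories. We prove that there are just three maximal sets of arities for which such a restriction is possible: the positive ones, those of operads, and those of opposites of operads (Proposition \ref{prop:sharp}). We do not study enrichment in other Cartesian $\infty$-categories.

The method comes from Moerdijk and Weiss \cite[\S9]{MW}. They describe the tensor product of two trees by \emph{percolation schemes}, in which the vertices of one tree move past those of the other, and they adjoin these schemes one after another by anodyne extensions. In Section 4 we define percolation for directed acyclic graphs. Under positivity, two possible steps never overlap and every sequence of steps ends. Adjoining the graphs in order then shows that the tensor product of two free positive $\infty$-properads has no higher homotopy, and gives a normal form for its operations (Theorem \ref{thm:perc}). As an application, we show in Section 6 that homotopy coherent bialgebras without unit and counit are governed by the ordinary properad of bialgebras.

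The closest earlier work is that of Barkan and Steinebrunner. In \cite{BS1} they identify $\infty$-properads with a subcategory of symmetric monoidal $\infty$-categories, and we use this description throughout. In \cite{BS2} they obtain the tensor product of $\infty$-operads by restriction to such a subcategory, and we take that strategy from them. Strict tensor products of free operads with generators of arity at least two were described by Bremner and Dotsenko \cite{BD}. Strict props, for which there is no connectivity condition, carry a closed monoidal structure by \cite{HR}.

\section{The category of $\infty$-properads}

We work with $\infty$-categories, and regard ordinary categories as special cases. The Rezk nerve of an $\infty$-category $\cD$ is the simplicial space $N_n\cD=\Map([n],\cD)$. The functor $N$ has a left adjoint $L$, given on Segal spaces by completion, and $L$ preserves finite products \cite{Rezk}. If simplicial sets are viewed as discrete simplicial spaces, then $L$ inverts inner anodyne maps \cite{JT}.

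Let $\SM$ be the $\infty$-category of small symmetric monoidal $\infty$-categories, and let $F:\Cat\to\SM$ be the free functor. For a set $C$, the objects of $F(C)$ are the finite families of elements of $C$, and the monoidal structure is disjoint union. Sifted colimits in $\SM$ are computed in $\Cat$. By \cite{GGN}, $\SM$ has a closed symmetric monoidal structure $\otimes$ for which $F$ is symmetric monoidal. The internal Hom is the $\infty$-category $\Fun^{\otimes}$ of symmetric monoidal functors, with its pointwise monoidal structure.

Following \cite{BS1}, a map $f:\cD\to\mathcal{E}$ in $\SM$ is \emph{equifibered} if the square
\[
\xymatrix{\cD\times\cD\ar[r]\ar[d]_{f\times f} & \cD\ar[d]^{f}\\ \mathcal{E}\times\mathcal{E}\ar[r] & \mathcal{E}}
\]
formed by the monoidal products is a pullback. This can be tested on $N_0$ and $N_1$. In particular, $f$ is equifibered if $N_0f$ and $N_1f$ are both obtained by applying $F$ to maps of spaces. Indeed, to split a finite family in two is just to choose a subset of its indexing set.

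Let $\Csp$ be the $(2,1)$-category of finite sets and cospans $s\to M\leftarrow t$, with disjoint union as monoidal structure. An \emph{$\infty$-properad} is an object $\cP$ of $\SM$ which admits an equifibered map to $\Csp$, and a morphism of $\infty$-properads is an equifibered map. This defines a subcategory $\Prpd\subseteq\SM$, which is not full.

A \emph{colour} of $\cP$ is an object lying over a one-point set. An \emph{operation of arity $(k,l)$} is an arrow lying over a \emph{connected} cospan $s\to *\leftarrow t$ with $|s|=k$ and $|t|=l$. An \emph{algebra} for $\cP$ in $\cV\in\SM$ is a symmetric monoidal functor $\cP\to\cV$. We write $\eta=F(*)$. The \emph{corolla} $c_{k,l}\in\SM$ is freely generated by objects $a_1,\dots,a_k,b_1,\dots,b_l$ and an arrow from the product of the $a_i$ to the product of the $b_i$.

We will use the following results.

\begin{thm}[Barkan--Steinebrunner \cite{BS1}]\label{thm:BS}
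\begin{enumerate}
\item[(i)] $\Prpd$ is presentable, and the inclusion $\Prpd\to\SM$ preserves colimits.
\item[(ii)] $\Csp$ is terminal in $\Prpd$. The resulting functor $\Prpd\to\SM_{/\Csp}$ is fully faithful, and its image consists of the equifibered maps.
\item[(iii)] The object $\eta$ and the corollas are $\infty$-properads, and they generate $\Prpd$ under colimits. Morphisms out of $c_{k,l}$ classify operations of arity $(k,l)$ with numbered inputs and outputs.
\item[(iv)] $\Prpd$ is equivalent to the $\infty$-category of complete Segal $\infty$-properads of \cite{CH}. The monoidal envelope identifies $\infty$-operads with the $\infty$-properads in which each operation has exactly one output.
\end{enumerate}
\end{thm}

Let $\Csp^+\subseteq\Csp$ consist of the cospans whose two legs are surjective. It is closed under composition and disjoint union, and it is an ordinary category. An $\infty$-properad is positive precisely when its map to $\Csp$ factors through $\Csp^+$. Write $\Prpd^+\subseteq\Prpd$ for the full subcategory of these.

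\begin{lem}\label{lem:plus}
$\Prpd^+$ is presentable. It is the full subcategory of $\SM_{/\Csp^+}$ on the equifibered maps, and is closed under colimits there. It is generated under colimits by $\eta$ and the corollas $c_{k,l}$ with $k,l\ge1$.
\end{lem}

\begin{proof}
A disjoint union of two cospans lies in $\Csp^+$ if and only if both do. So $\Csp^+\to\Csp$ is an equifibered monomorphism, and $\Prpd^+=\Prpd_{/\Csp^+}$. The first two assertions now follow from Theorem \ref{thm:BS}(i) and (ii). By (iii), $\eta$ and the corollas jointly detect equivalences. A corolla with $kl=0$ has no morphism to a positive $\infty$-properad, so the listed objects detect equivalences in $\Prpd^+$. In a presentable $\infty$-category, a set of objects with this property generates under colimits.
\end{proof}

We also record a standard fact about geometric realizations.

\begin{lem}\label{lem:real}
Let $S$ be a space, and let $\cD_\bullet$ be a simplicial object in $\infty$-categories under $S$, with each $S\to\cD_n$ essentially surjective. Then $S\to|\cD_\bullet|$ is essentially surjective, and for $s,t\in S$,
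\[
\Map_{|\cD_\bullet|}(s,t)\simeq|\Map_{\cD_\bullet}(s,t)|.
\]
\end{lem}

\begin{proof}
Pull back $N_k\cD_n\to(N_0\cD_n)^{k+1}$ to $S^{k+1}$. For each $n$ this gives a Segal space with space of objects $S$ and completion $\cD_n$. Realization commutes with fibre products over the fixed space $S$. So the realization of these Segal spaces is a Segal space, with the mapping spaces displayed. Its completion is $|\cD_\bullet|$, since $L$ preserves colimits. Finally, completion is fully faithful and essentially surjective \cite{Rezk}.
\end{proof}

\section{Free properads}

A \emph{signature} $X$ consists of a set $C$ of colours and a set $X_1$ of generators $p:(a_1,\dots,a_k)\to(b_1,\dots,b_l)$, where the $a_i$ and $b_i$ are colours. \emph{All our signatures are positive}, meaning that $k,l\ge1$ for each generator. Define $\FF(X)$ by the pushout in $\SM$
\begin{equation}\label{eq:free}
\vcenter{\xymatrix{F(X_1\times\partial[1])\ar[r]\ar[d] & F(C)\ar[d]\\ F(X_1\times[1])\ar[r] & \FF(X)}}
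\end{equation}
in which the top map records the inputs and the outputs of each generator. The object $\eta$ and the positive corollas are of this form.

An \emph{$X$-graph} is a finite directed acyclic graph with loose ends, not necessarily connected. Its edges are labelled by colours and its vertices by generators. The incoming and outgoing edges at each vertex are numbered in accordance with its label. An edge without a source vertex is an \emph{input}, and an edge without a target vertex is an \emph{output}; an edge can be both.

By positivity, every vertex lies on a directed path from an input to an output. Following such paths, we see that an isomorphism of $X$-graphs is determined by its effect on the inputs. We refer to this as \emph{rigidity}.

Let $\cG(X)$ be the ordinary symmetric monoidal category with the same objects as $F(C)$, in which an arrow $s\to t$ is an isomorphism class of $X$-graphs with inputs identified with $s$ and outputs identified with $t$. Composition is by gluing, and the invertible arrows are the graphs without vertices. This is the free symmetric monoidal category on $X$ in the ordinary sense \cite{JS}. We need the $\infty$-categorical form of this fact. It can be extracted from \cite{CH,BS1}, but we include a direct proof.

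\begin{prop}\label{prop:free}
The canonical map $\FF(X)\to\cG(X)$ is an equivalence.
\end{prop}

\begin{proof}
Order the vertices $V(\Gamma)$ of a graph $\Gamma$ by directed paths, and call a downward closed subset an \emph{initial segment}. By rigidity, $N_n\cG(X)$ is the groupoid of $X$-graphs $\Gamma$ equipped with a chain of initial segments
\[
\emptyset=I_0\subseteq I_1\subseteq\dots\subseteq I_n=V(\Gamma).
\]
Call $\Gamma$ \emph{flat} if no edge joins two vertices, and let $Z\subseteq N\cG(X)$ be the simplicial subspace of flat graphs. A flat graph is a disjoint union of loose edges and one-vertex graphs, so
\[
Z_n=F\bigl(C\amalg(X_1\times\{1,\dots,n\})\bigr).
\]
Hence $Z$ is the pushout (\ref{eq:free}) formed in simplicial commutative monoids, with $\Delta^1$ in place of $[1]$. As $L$ preserves finite products, it induces a left adjoint on commutative monoids which commutes with the free functors. Thus $LZ=\FF(X)$, and we must show that $L$ inverts $Z\to N\cG(X)$.

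Let $Z^{(d)}$ consist of the graphs which are flat or have at most $d$ vertices. Then $Z^{(1)}=Z$, and the union of the $Z^{(d)}$ is $N\cG(X)$. Let $J(\Gamma)$ be the nerve of the poset of initial segments of $\Gamma$. Let $\partial J(\Gamma)$ consist of the chains which omit $\emptyset$ or omit $V(\Gamma)$. For $d\ge2$, cutting graphs along initial segments gives a square
\[
\xymatrix{\colim_\Gamma\partial J(\Gamma)\ar[r]\ar[d] & Z^{(d-1)}\ar[d]\\ \colim_\Gamma J(\Gamma)\ar[r] & Z^{(d)}}
\]
of simplicial spaces, where $\Gamma$ ranges over the groupoid of non-flat graphs with $d$ vertices. In each degree the two vertical maps are inclusions of components with the same complement, so the square is a pushout. It remains to see that $\partial J(\Gamma)\to J(\Gamma)$ is inner anodyne for non-flat $\Gamma$.

Write $J(\Gamma)=\Delta^0\star K\star\Delta^0$, where $K$ is the nerve of the poset of proper non-empty initial segments. The set $M$ of minimal vertices belongs to this poset, since $\Gamma$ is not flat. The inclusions $I\supseteq I\cap M\subseteq M$ show that $K$ is weakly contractible, so $\{M\}\to K$ is anodyne. To a monomorphism $U\to U'$ of simplicial sets, associate the inclusion
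\[
(\Delta^0\star U\star\Delta^0)\cup(\Delta^0\star U')\cup(U'\star\Delta^0)\longrightarrow\Delta^0\star U'\star\Delta^0 .
\]
This construction respects pushouts, transfinite compositions and retracts, and it turns the horn $\Lambda^n_i\to\Delta^n$ into the inner horn $\Lambda^{n+2}_{i+1}\to\Delta^{n+2}$. So it takes anodyne maps to inner anodyne maps. Therefore $J(\Gamma)$ is obtained from $\partial J(\Gamma)$ by first filling the horn $\Lambda^2_1$ of the simplex $\emptyset\subseteq M\subseteq V(\Gamma)$, and then making an inner anodyne extension.
\end{proof}

\section{Percolation schemes}

In this section we compute $\FF(X)\otimes\FF(Y)$, for signatures $X$ and $Y$ with sets of colours $C$ and $D$.

Let $X\bx Y$ be the signature with colours $C\times D$ and two kinds of generators. There is a \emph{white} generator $p\otimes x$ for each $p\in X_1$ and $x\in D$, and a \emph{black} generator $a\otimes q$ for each $a\in C$ and $q\in Y_1$. Their inputs and outputs are those of $p$ and $q$, paired with $x$ and $a$ respectively. Two generators
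\[
p:(a_1,\dots,a_k)\to(b_1,\dots,b_l),\qquad q:(x_1,\dots,x_m)\to(y_1,\dots,y_n)
\]
determine the following two $(X\bx Y)$-graphs. Both have inputs $(i,j)$ of colour $(a_i,x_j)$ and outputs $(i,j)$ of colour $(b_i,y_j)$.

The graph $A(p,q)$ has black vertices $u_1,\dots,u_k$ labelled $a_i\otimes q$, followed by white vertices $v_1,\dots,v_n$ labelled $p\otimes y_j$. The $j$-th output of $u_i$ is the $i$-th input of $v_j$. The input $(i,j)$ of the graph is the $j$-th input of $u_i$, and its output $(i,j)$ is the $i$-th output of $v_j$.

The graph $B(p,q)$ has white vertices $v'_1,\dots,v'_m$ labelled $p\otimes x_j$, followed by black vertices $u'_1,\dots,u'_l$ labelled $b_i\otimes q$. The $i$-th output of $v'_j$ is the $j$-th input of $u'_i$. The input $(i,j)$ of the graph is the $i$-th input of $v'_j$, and its output $(i,j)$ is the $j$-th output of $u'_i$.

By positivity, both graphs are connected, and they share the following property:
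\begin{equation}\label{eq:path}
\text{there is exactly one directed path from each input to each output.}
\end{equation}

A \emph{site} in an $(X\bx Y)$-graph $\Gamma$ is a copy of some $A(p,q)$ in $\Gamma$, that is, a family of vertices $u_i,v_j$ labelled and joined as above. By (\ref{eq:path}) and acyclicity, no directed path can leave a site and return to it. Again by (\ref{eq:path}), replacing a site by $B(p,q)$, or by a single vertex, creates no directed cycle. Replacing it by $B(p,q)$ is called a \emph{percolation step}. When $X$ and $Y$ are given by trees, these are the steps of \cite[\S9]{MW}.

\begin{example}
If $p$ is a binary coproduct and $q$ a binary product, the step is the compatibility law of a bialgebra. Edges are directed downwards.
\[
\xymatrix@R=14pt@C=12pt{
*{}\ar@{-}[dr] & & *{}\ar@{-}[dl] & & & *{}\ar@{-}[d] & & *{}\ar@{-}[d]\\
& *{\bullet}\ar@{-}[d] & & *{}\ar[r] & *{} & *{\circ}\ar@{-}[d]\ar@{-}[drr] & & *{\circ}\ar@{-}[d]\ar@{-}[dll]\\
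& *{\circ}\ar@{-}[dl]\ar@{-}[dr] & & & & *{\bullet}\ar@{-}[d] & & *{\bullet}\ar@{-}[d]\\
*{} & & *{} & & & *{} & & *{}}
\]
\end{example}

The equivalence relation generated by percolation steps is compatible with gluing and disjoint union. We call its classes \emph{percolation classes}, and write $\cG(X,Y)$ for the resulting quotient of $\cG(X\bx Y)$.

\begin{thm}\label{thm:perc}
Each percolation class contains exactly one graph without sites. Moreover, $\FF(X)\otimes\FF(Y)$ is equivalent to the ordinary symmetric monoidal category $\cG(X,Y)$, by an equivalence which respects the colours and the white and black generators.
\end{thm}

We prepare for the proof with three lemmas. The \emph{height} $h(\Gamma)$ of an $(X\bx Y)$-graph is the number of triples $(\gamma,u,v)$, where $\gamma$ is a directed path from an input to an output, and $u$ is a black vertex preceding the white vertex $v$ on $\gamma$. Counting paths in this way is familiar from the path grading of \cite{MV}.

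\begin{lem}\label{lem:sites}
Distinct sites in a graph have no vertex in common, and every percolation step strictly decreases the height.
\end{lem}

\begin{proof}
Suppose a black vertex belongs to a site. Then $v_j$ is the target of its $j$-th output, and $u_i$ is the source of the $i$-th input of $v_1$. The labels of these vertices determine $p$ and $q$. So the vertex determines the site. The argument for a white vertex is dual.

By (\ref{eq:path}), the paths from inputs to outputs before and after a step are in bijection. A path which meets the site does so in one black vertex followed by one white vertex, and the step exchanges the order of these two colours. The contribution of such a path to the height therefore drops by one. Other paths are unchanged, and by positivity at least one path meets the site.
\end{proof}

Next we record percolation steps in a simplicial object. For $n\ge0$, let $X\bx_nY$ be obtained from $X\bx Y$ by adding a \emph{grey} generator $(p,q,\tau)$ for each $p\in X_1$, each $q\in Y_1$ and each non-constant $n$-simplex $\tau$ of $\Delta^1$. Its inputs and outputs are those of $A(p,q)$, in lexicographic order. For the two constant simplices we make the convention that
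\[
(p,q,0)=A(p,q),\qquad(p,q,1)=B(p,q).
\]
A simplicial operator acts on $\tau$, and hence on graphs by substitution. This makes $\cG(X\bx_\bullet Y)$ a simplicial object in $\SM$ under $F(C\times D)$.

\begin{lem}\label{lem:bar}
There is an equivalence $\FF(X)\otimes\FF(Y)\simeq|\cG(X\bx_\bullet Y)|$ under $\cG(X\bx Y)$.
\end{lem}

\begin{proof}
The tensor product preserves colimits in each variable, and $F$ is monoidal. So the pushout-product of $F(C)\to\FF(X)$ and $F(D)\to\FF(Y)$ is a map
\[
\FF(X\bx Y)\longrightarrow\FF(X)\otimes\FF(Y).
\]
By (\ref{eq:free}), it is a pushout of a sum of copies of $F(\partial([1]\times[1]))\to F([1]\times[1])$, one for each pair $(p,q)$. Here $\partial([1]\times[1])$ is the free category on the four sides of a square.

By bilinearity, the tensor product of $p$ with the object $(x_1,\dots,x_m)$ is the disjoint union of the arrows $p\otimes x_j$, and similarly for the other sides. So the two composites around the square attached for $(p,q)$ are $A(p,q)$ and $B(p,q)$. To check how the edges are matched, it suffices by naturality to treat two corollas. In that case all edges have different colours, and there is no choice.

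For a space $S$, let $[1]_S$ be the $\infty$-category with objects $0,1$ and with $\Map(0,1)=S$ as its only non-trivial mapping space. The functor $S\mapsto[1]_S$ into $\infty$-categories under $\partial[1]$ is a left adjoint. To fill a square is to give a homotopy between its two composites. Hence the map above is a pushout of a sum of copies of $F([1]_{\{0,1\}})\to F([1]_*)$, attached along the pairs $A(p,q),B(p,q)$.

Now $[1]_*$ is the realization of $n\mapsto[1]_{\Delta^1_n}$ under $[1]_{\{0,1\}}$. Forming the pushout with $[1]_{\Delta^1_n}$ in place of $[1]_*$ freely adjoins the grey generators, so it gives $\FF(X\bx_nY)$. By Proposition \ref{prop:free} this is $\cG(X\bx_nY)$. The symmetric monoidal functors under $F(C\times D)$ between these categories form discrete spaces, and are determined by their values on generators. So the simplicial structure is the one described above.
\end{proof}

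Fix objects $s,t$ of $F(C\times D)$, and let $K$ be the simplicial set of arrows $s\to t$ in $\cG(X\bx_\bullet Y)$. Its vertices are the $(X\bx Y)$-graphs from $s$ to $t$. An edge performs finitely many percolation steps at once, so $\pi_0K$ is the set of percolation classes.

\begin{lem}\label{lem:anodyne}
The inclusion into $K$ of the discrete set of graphs without sites is anodyne.
\end{lem}

\begin{proof}
As in \cite{MW}, we adjoin the graphs in an order compatible with percolation. The argument is a form of the Morse lemma of \cite{BB}.

For a simplex $z$ of $K$, let $\bar z$ be the vertex obtained by replacing each grey vertex $(p,q,\tau)$ by $A(p,q)$. If $z'$ is obtained from $z$ by a simplicial operator, then $\bar z'$ is obtained from $\bar z$ by zero or more percolation steps. So the simplices with $h(\bar z)\le d$ form a simplicial subset $K^{(d)}$. We have $K^{(-1)}=\emptyset$, and $K$ is the union of the $K^{(d)}$.

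Let $\Gamma$ be a vertex of height $d$, and let $R(\Gamma)$ be its set of sites. These are disjoint by Lemma \ref{lem:sites}. Hence there is a simplicial map
\[
\chi_\Gamma:(\Delta^1)^{R(\Gamma)}\longrightarrow K^{(d)}
\]
which sends $(\tau_r)$ to the graph in which each site $r$, of type $(p,q)$ say, is replaced by $(p,q,\tau_r)$. Let $U_\Gamma$ be the union of the faces $\tau_r=1$ of this cube. Since a step decreases the height, $\chi_\Gamma$ maps $U_\Gamma$ into $K^{(d-1)}$.

The simplices outside $U_\Gamma$ are mapped bijectively to the simplices $z$ with $\bar z=\Gamma$. Indeed, the grey vertices of such a $z$ determine distinct sites of $\bar z$, and by rigidity there is just one identification of $\bar z$ with $\Gamma$. So $z$ determines $\tau_r$ at these sites, while $\tau_r=0$ at all others. It follows that the square
\[
\xymatrix{\coprod_{h(\Gamma)=d}U_\Gamma\ar[r]\ar[d] & K^{(d-1)}\ar[d]\\ \coprod_{h(\Gamma)=d}(\Delta^1)^{R(\Gamma)}\ar[r] & K^{(d)}}
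\]
is a pushout.

If $\Gamma$ has a site, then $U_\Gamma\to(\Delta^1)^{R(\Gamma)}$ is a pushout-product of one or more copies of $\{1\}\to\Delta^1$, and so is anodyne. If $\Gamma$ has no site, this map is $\emptyset\to\Delta^0$. The lemma follows by induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
By Lemma \ref{lem:anodyne}, each component of $K$ is weakly contractible and contains exactly one graph without sites. This gives the first assertion. By Lemmas \ref{lem:bar} and \ref{lem:real}, the functor $\cG(X\bx Y)\to\FF(X)\otimes\FF(Y)$ is essentially surjective, and on arrows from $s$ to $t$ it is the map $K_0\to K$. Its target therefore has discrete mapping spaces, equal to the sets of percolation classes.
\end{proof}

\section{The closed monoidal structure}

We now come to the main result.

\begin{thm}\label{thm:closed}
The subcategory $\Prpd^+\subseteq\SM$ contains the unit $\eta$, and its objects and morphisms are closed under $\otimes$. The induced symmetric monoidal structure on $\Prpd^+$ is closed. For every symmetric monoidal $\infty$-category $\cV$ there is a natural equivalence
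\[
\Fun^\otimes(\cP\otimes\cQ,\cV)\simeq\Fun^\otimes(\cP,\Fun^\otimes(\cQ,\cV)).
\]
\end{thm}

To reduce the theorem to the free case, we need a candidate for the map from $\cP\otimes\cQ$ to $\Csp^+$. It is supplied by the next lemma.

\begin{lem}\label{lem:mult}
The Cartesian product of finite sets and of cospans defines a map $\Csp^+\otimes\Csp^+\to\Csp^+$ in $\SM$.
\end{lem}

\begin{proof}
An arrow $s\to t$ of $\Csp^+$ is composed with an arrow out of $t$ by forming a pushout of surjections $M\leftarrow t\to M'$. This pushout is the quotient of $t$ by the join $\rho\vee\rho'$ of two equivalence relations. So functoriality of the product amounts to the identity
\[
(\rho\times\sigma)\vee(\rho'\times\sigma')=(\rho\vee\rho')\times(\sigma\vee\sigma')
\]
for equivalence relations $\rho,\rho'$ on one set and $\sigma,\sigma'$ on another. The inclusion from left to right is clear. The other inclusion holds because the relations are reflexive, so that one can move in one coordinate at a time.

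The distributivity bijections for $\times$ and $\amalg$ now give a symmetric monoidal functor $\Csp^+\to\Fun^\otimes(\Csp^+,\Csp^+)$. As $\Csp^+$ is an ordinary category, the required coherence conditions are equalities between these canonical bijections, and they hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
For $\cP,\cQ\in\Prpd^+$, consider the composite
\begin{equation}\label{eq:structure}
\cP\otimes\cQ\longrightarrow\Csp^+\otimes\Csp^+\longrightarrow\Csp^+ .
\end{equation}
This defines a functor $\Prpd^+\times\Prpd^+\to\SM_{/\Csp^+}$, which preserves colimits in each variable by Lemma \ref{lem:plus}. We claim that (\ref{eq:structure}) is always equifibered.

First let $\cP=\FF(X)$ and $\cQ=\FF(Y)$, each being $\eta$ or a positive corolla. By Theorem \ref{thm:perc}, the source of (\ref{eq:structure}) is $\cG(X,Y)$. The map sends colours to points and generators to connected cospans. It therefore sends the class of a graph $\Gamma:s\to t$ to the cospan $s\to\pi_0\Gamma\leftarrow t$.

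A percolation step takes place within one component of $\Gamma$, and leaves that component connected. So a percolation class is the same as a family of percolation classes of connected graphs. Thus $N_1\cG(X,Y)$ is freely generated by the groupoid of connected classes, and these are sent to the free generators of $N_1\Csp^+$. A step cannot remove all vertices, so the invertible arrows of $\cG(X,Y)$ are the graphs without vertices, and on $N_0$ the map is $F(C\times D)\to F(*)$. Hence (\ref{eq:structure}) is equifibered in this case.

By Lemma \ref{lem:plus}, the equifibered maps are closed under colimits in $\SM_{/\Csp^+}$, and the objects just treated generate $\Prpd^+$. Passing to colimits first in $\cP$ and then in $\cQ$ proves the claim.

So $\cP\otimes\cQ$ is a positive $\infty$-properad. If $f$ and $g$ are morphisms in $\Prpd^+$, then $f\otimes g$ is a map over $\Csp^+$, and hence is a morphism in $\Prpd^+$ by the fullness in Lemma \ref{lem:plus}. The subcategory $\Prpd^+$ contains the unit and all equivalences between its objects. It therefore inherits a symmetric monoidal structure from $\SM$.

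The inclusion $\Prpd^+\to\SM$ is conservative and preserves colimits, so this structure preserves colimits in each variable. Since $\Prpd^+$ is presentable, the adjoint functor theorem provides the internal Hom. The last assertion is the tensor--Hom adjunction in $\SM$.
\end{proof}

\begin{rem}
The internal Hom from $\cP$ to $\cQ$ has the morphisms $\cP\to\cQ$ as its colours. For $k,l\ge1$, its operations of arity $(k,l)$ are the morphisms $c_{k,l}\otimes\cP\to\cQ$. By \cite{BS2}, the envelope takes Lurie's tensor product of $\infty$-operads to the tensor product of $\SM$. So Theorem \ref{thm:closed} extends the tensor product of $\infty$-operads without constants.
\end{rem}

\section{Comparison with the strict tensor product}

Let $P$ be a positive properad in sets, with set of colours $C$. Its \emph{envelope} $\Env(P)$ has the finite families of colours as objects. An arrow $s\to t$ consists of an arrow $s\to M\leftarrow t$ of $\Csp^+$ together with, for each element of $M$, an operation of $P$ between the corresponding subfamilies of $s$ and $t$. An arrow over a disjoint union of cospans splits uniquely, so $\Env(P)$ is a positive $\infty$-properad. If $P$ is free on a signature $X$, then $\Env(P)=\cG(X)$.

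For positive properads $P$ and $Q$ with colours $C$ and $D$, the \emph{strict tensor product} $P\otimes_sQ$ of \cite[\S4.2]{HRY} has colours $C\times D$, and is generated by operations $p\otimes x$ and $a\otimes q$. The relations say that $p\mapsto p\otimes x$ and $q\mapsto a\otimes q$ are maps of properads, and that $A(p,q)=B(p,q)$ for all operations $p$ and $q$.

By a \emph{simplicial properad} we mean a simplicial object $P_\bullet$ in positive properads with a constant set of colours. It presents the positive $\infty$-properad
\[
\langle P_\bullet\rangle=|\Env(P_\bullet)|.
\]
By Lemma \ref{lem:real}, its mapping spaces are the simplicial sets $\Env(P_\bullet)(s,t)$. These are finite sums of finite products of simplicial sets of operations. So $\langle-\rangle$ inverts the maps which fix the colours and are weak equivalences on operations. Every simplicial properad receives such a map from one which is free on a signature in each degree: take the diagonal of the standard resolution for the free--forgetful adjunction with signatures.

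\begin{thm}\label{thm:strict}
If $P_\bullet$ and $Q_\bullet$ are simplicial properads which are free on a signature in each degree, then
\[
\langle P_\bullet\rangle\otimes\langle Q_\bullet\rangle\simeq\langle P_\bullet\otimes_sQ_\bullet\rangle ,
\]
where the strict tensor product is formed degreewise.
\end{thm}

\begin{proof}
Let $P$ and $Q$ be free on $X$ and $Y$. For arbitrary operations $p$ of $P$ and $q$ of $Q$, the arrows $A(p,q)$ and $B(p,q)$ are the two composites around a commutative square in $\FF(X)\otimes\FF(Y)$. So they agree in $\cG(X,Y)$. Thus the interchange relations for generators imply all the others, and Theorem \ref{thm:perc} gives
\[
\Env(P)\otimes\Env(Q)\simeq\cG(X,Y)=\Env(P\otimes_sQ).
\]

This equivalence is natural for all maps of free properads which fix the colours. Indeed, both sides are ordinary categories under $F(C\times D)$, which maps onto their objects. The symmetric monoidal functors between such categories under $F(C\times D)$ form discrete spaces, and naturality is clear on the white and black generators.

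Finally, $\otimes$ preserves realizations in each variable and $\Delta^{op}$ is sifted. Hence $\langle P_\bullet\rangle\otimes\langle Q_\bullet\rangle$ is the realization of $n\mapsto\Env(P_n)\otimes\Env(Q_n)$.
\end{proof}

\begin{cor}\label{cor:ho}
For positive properads $P$ and $Q$ in sets, the homotopy category of $\Env(P)\otimes\Env(Q)$ is $\Env(P\otimes_sQ)$.
\end{cor}

\begin{proof}
Apply the theorem to free resolutions $P_\bullet\to P$ and $Q_\bullet\to Q$. The properad $\pi_0(P_\bullet\otimes_sQ_\bullet)$ is the coequalizer of $P_1\otimes_sQ_1\rightrightarrows P_0\otimes_sQ_0$. By the presentation of the strict tensor product, this coequalizer is $P\otimes_sQ$.
\end{proof}

In one case every meeting of a black vertex with a following white vertex is a site. The tensor product then has a closed formula, with no freeness assumption.

\begin{cor}\label{cor:bialg}
Let $P_\bullet$ and $Q_\bullet$ be simplicial properads with one colour. Suppose that each operation of $P_\bullet$ has exactly one input, and each operation of $Q_\bullet$ exactly one output. Put $\cP=\langle P_\bullet\rangle$ and $\cQ=\langle Q_\bullet\rangle$. For finite sets $s$ and $t$, composition induces an equivalence
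\[
\coprod_{r\ge0}\bigl(\Map_{\cP}(s,r)\times\Map_{\cQ}(r,t)\bigr)_{h\Sigma_r}\xrightarrow{\ \simeq\ }\Map_{\cP\otimes\cQ}(s,t).
\]
\end{cor}

\begin{proof}
The standard free resolutions satisfy the same conditions on inputs and outputs. By Lemma \ref{lem:real}, both sides commute with realizations. So we may assume that $\cP=\FF(X)$ and $\cQ=\FF(Y)$.

Now each $A(p,q)$ consists of a single black vertex followed by a single white vertex, and every edge from a black vertex to a white one determines a site. So a graph has no site if and only if its white vertices form an initial segment. Such a graph factors as a white graph followed by a black graph, and by rigidity it does so uniquely up to a unique bijection of the intermediate set. The result follows from Theorem \ref{thm:perc}.
\end{proof}

\begin{example}
Let $Q$ be the operad of associative algebras without unit, and let $P$ be its opposite. An arrow $r\to t$ of $\Env(Q)$ is a surjection with linearly ordered fibres, and $\Sigma_r$ acts freely on these. By Corollary \ref{cor:bialg}, $\Env(P)\otimes\Env(Q)$ is an ordinary category. By Corollary \ref{cor:ho}, it is the envelope of the properad of bialgebras without unit and counit.

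Thus, in any symmetric monoidal $\infty$-category, the coalgebras without counit in algebras without unit are the symmetric monoidal functors out of this ordinary category. For bialgebras in ordinary categories, the corresponding factorization is described by Pirashvili \cite{Pir} and Lack \cite{Lack}.
\end{example}

\section{Operations without inputs or outputs}

If $p$ or $q$ has no inputs or no outputs, the graphs $A(p,q)$ and $B(p,q)$ can be disconnected. One might hope to repair this by dropping or changing the offending relations. The following theorem shows that no repair is possible.

\begin{thm}\label{thm:nogo}
Let $\mathcal{C}$ be one of the following:
\begin{enumerate}
\item[(a)] the $\infty$-category $\Prpd$;
\item[(b)] its full subcategory of $\infty$-properads in which every operation has at least one output;
\item[(c)] the ordinary category of coloured properads in sets.
\end{enumerate}
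There is no monoidal structure $\odot$ on $\mathcal{C}$ such that each functor $\cP\odot-$ preserves colimits, and the inclusion of $\infty$-operads (of operads, in case (c)) is monoidal for the Boardman--Vogt tensor product. In particular, that tensor product does not extend to a closed symmetric monoidal structure on $\mathcal{C}$.
\end{thm}

\begin{proof}
We first treat (a) and (b). In both cases colimits in $\mathcal{C}$ are computed in $\SM$. For (b) this follows as in Lemma \ref{lem:plus}, using the cospans whose right leg is surjective.

Suppose $\odot$ exists; its unit is then $\eta$. Let $E=c_{0,1}$ be the operad with one colour and one constant, and put $\Phi=E\odot-$. The colour $\eta\to E$ gives a natural transformation $\theta:\mathrm{id}\to\Phi$. For each colour $i:\eta\to\cP$, the map $\Phi(i):E\to\Phi(\cP)$ picks out a constant $\epsilon_i$ of colour $\theta(i)$. If $f:0\to1$ is the generator of $c_{1,1}$, the Boardman--Vogt relation in $\Phi(c_{1,1})$ reads $\theta(f)\circ\epsilon_0\simeq\epsilon_1$. By naturality,
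\begin{equation}\label{eq:nat}
\theta(f)\circ\epsilon_i\simeq\epsilon_j\qquad\text{for every unary operation }f:i\to j\text{ of any }\cP .
\end{equation}

Let $G$ be free on colours $0,1,2,3$ and generators $\delta:0\to(1,2)$ and $\mu:(1,2)\to3$. Then $G$ is the pushout of $c_{1,2}$ and $c_{2,1}$ over $\eta\amalg\eta$, and therefore
\begin{equation}\label{eq:push}
\Phi(G)=\Phi(c_{1,2})\amalg_{E\amalg E}\Phi(c_{2,1}).
\end{equation}
The composite $\mu\circ\delta$ is a unary operation. So (\ref{eq:nat}) gives
\begin{equation}\label{eq:rel}
\theta(\mu)\circ\theta(\delta)\circ\epsilon_0\simeq\epsilon_3\qquad\text{in }\Phi(G).
\end{equation}
We will construct an algebra for $\Phi(G)$ in which this fails. We know nothing about the two halves of (\ref{eq:push}), except that each maps to the terminal object $\Csp$. This turns out to be enough.

Let $\Vect$ be the category of finite-dimensional rational vector spaces. A basis $e=(e_1,e_2)$ of a vector space $V$ defines a symmetric monoidal functor $\alpha_e:\Csp\to\Vect$, as follows (cf.\ \cite{Lack}). It sends a set $s$ to $V^{\otimes s}$, identified with the space of functions on $\{1,2\}^s$. It sends a cospan $s\to M\leftarrow t$ to pullback followed by summation over fibres, along
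\[
\{1,2\}^s\longleftarrow\{1,2\}^M\longrightarrow\{1,2\}^t .
\]
This is functorial because $\{1,2\}^{(-)}$ turns pushouts into pullbacks. The connected cospans of arities $(0,1)$, $(1,2)$ and $(2,1)$ are sent to the vector $e_1+e_2$, the coproduct $e_i\mapsto e_i\otimes e_i$, and the product for which $e_1,e_2$ are orthogonal idempotents.

Choose two bases $e$ and $e'$ of $V$ with
\[
e_1=2e'_1,\qquad e_2=e'_2-e'_1 .
\]
Then $e_1+e_2=e'_1+e'_2$; call this vector $w$. So the identity of $V$ is an isomorphism between the restrictions of $\alpha_e$ and $\alpha_{e'}$ to $E$. By (\ref{eq:push}), the two composites
\[
\Phi(c_{1,2})\to\Csp\xrightarrow{\ \alpha_e\ }\Vect,\qquad
\Phi(c_{2,1})\to\Csp\xrightarrow{\ \alpha_{e'}\ }\Vect
\]
glue to a symmetric monoidal functor $\Phi(G)\to\Vect$. It sends $\epsilon_0$ and $\epsilon_3$ to $w$, sends $\theta(\delta)$ to the coproduct for $e$, and sends $\theta(\mu)$ to the product for $e'$. The left-hand side of (\ref{eq:rel}) is therefore sent to
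\[
(2e'_1)^2+(e'_2-e'_1)^2=5e'_1+e'_2\ne w ,
\]
a contradiction.

In case (c), the functors $\alpha_e$ and $\alpha_{e'}$ restrict to two maps from the terminal properad to the endomorphism properad of $V$. These agree on $E$, and the same argument applies.
\end{proof}

We finish by determining the sets of arities to which the tensor product of $\SM$ can be restricted.

\begin{prop}\label{prop:sharp}
Let $\mathcal{B}\subseteq\mathbb{N}\times\mathbb{N}$. Suppose that for all corollas $c,c'$ with arities in $\mathcal{B}$, the object $c\otimes c'$ of $\SM$ is an $\infty$-properad, and the maps $c\otimes\eta\to c\otimes c'\leftarrow\eta\otimes c'$ given by colours are equifibered. Then $\mathcal{B}$ is contained in one of the sets
\[
\mathbb{N}_{\ge1}\times\mathbb{N}_{\ge1},\qquad\mathbb{N}\times\{1\},\qquad\{1\}\times\mathbb{N}.
\]
\end{prop}

Each of the three sets does occur. The first is given by Theorem \ref{thm:closed}, the second by \cite{BS2}, and the third by passing to opposite categories.

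\begin{proof}
Let $p$ and $q$ be the generators of $c$ and $c'$. The definitions of $A(p,q)$ and $B(p,q)$ make sense in all arities, and describe the two composites around a commutative square in $c\otimes c'$. By hypothesis, the map $c\otimes c'\to\Csp$ sends their vertices to connected cospans. So the two graphs have isomorphic cospans of connected components.

Suppose $p$ has arity $(0,l)\in\mathcal{B}$ with $l\ge1$, and let $q$ have any arity $(m,n)\in\mathcal{B}$. Then $A(p,q)$ consists of $n$ disjoint white vertices. If $m\ge1$, then $B(p,q)$ is connected, so $n=1$. If $m=0$, then $B(p,q)$ consists of $l$ disjoint black vertices, so $l=n$. The output $(i,j)$ lies on the $j$-th component of $A(p,q)$ and on the $i$-th component of $B(p,q)$, and these two partitions agree only if $n=1$. Thus $\mathcal{B}\subseteq\mathbb{N}\times\{1\}$. Dually, if $\mathcal{B}$ contains $(k,0)$ with $k\ge1$, then $\mathcal{B}\subseteq\{1\}\times\mathbb{N}$.

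It remains to exclude $(0,0)\in\mathcal{B}$. The corolla $c_{0,0}$ is the cofibre of $F(\partial[1])\to F([1])$. As in Lemma \ref{lem:bar}, $\cD=c_{0,0}\otimes c_{0,0}$ is then the cofibre of $F([1]_{\{0,1\}})\to F([1]_*)$. Hence
\[
\Map_{\SM}(\cD,\cV)\simeq\Omega\bigl(\Map_{\cV}(1,1),\mathrm{id}\bigr).
\]
This space is not contractible for $\cV=K(\mathbb{Z},2)$, so $\cD$ is not a zero object.

On the other hand, this space is contractible when $\cV$ is an $\infty$-properad. To see this, let $H$ be the fibre of $N_1\cV\to N_1\Csp$ over the identity of $\emptyset$. Equifiberedness says that the addition $H\times H\to H$ is an equivalence, so the commutative monoid $H$ is contractible. The identity of $\emptyset$ has no automorphisms in $N_1\Csp$, so the component of $\mathrm{id}_1$ in $N_1\cV$ is contractible. The same holds for the component of $1$ in $N_0\cV$, and therefore for that of $\mathrm{id}$ in $\Map_{\cV}(1,1)$.

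If $\cD$ were an $\infty$-properad, its identity would thus be homotopic to the zero map, and $\cD$ would be a zero object. This contradiction completes the proof.
\end{proof}

\end{document}
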